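# A short proof of the central value formula for Arakawa lifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murase and Narita expressed the square norm of a Fourier coefficient of an Arakawa lift as an explicit multiple of a central $L$-value. We prove this formula, for all the levels and characters they consider, directly from the theta kernel and Waldspurger's formula. The proof also corrects the printed constant.

## 1. Introduction

**Previous results.** The formula is the main theorem of [MN] (Theorems 2.8 and 2.11). Its proof there combines three computations:

1. the Fourier coefficient as a product of two toric periods, which is the main theorem of the long paper [MN1];
2. the period on $GL_2$, taken from Murase [Mu] and Rankin's norm formula;
3. the quaternionic period, obtained from Waldspurger [W], Macdonald's formula, and separate coset decompositions and character sums at split, inert and ramified primes.

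One can replace 2 and 3 by general explicit period formulas, such as those of Martin–Whitehouse [MW] or Cai–Shu–Tian [CST]. This moves the local work to those papers and still requires 1. The general Bessel period formula of Furusawa–Morimoto [FM] leaves local Bessel integrals and the norm of the lift to be computed.

**What is new.** We use none of these three computations, and no explicit period formula. They are replaced by three short arguments.

* One identity, (5), evaluates Waldspurger's local integral for every ramified character, for both forms and all splitting types.
* At a finite prime, comparing volumes of lattices reduces the theta integral to a single orbit.
* At infinity, the theta integral follows from the mean value property.

Section 4 replaces 2 and 3, and Section 5 replaces 1.

Besides textbook facts, we quote two results, both also used in [MN]. One is Waldspurger's formula with its local integrals unevaluated. The other is the list of Hecke eigenvalues of the lift [MN0], needed only to identify a product of two $L$-functions with the $L$-function of the lift.

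The unfolding in Section 5 is standard; compare [MN1], [PT] and [HN]. The lattice argument is suggested by Gauss composition as presented in [Bh], and by the test vectors of [GP]. The local values in Section 4 are known, and only their derivation is shortened.

**The constant.** The constant printed in [MN, Theorem 2.8] needs correction: it is not the product of the three formulas from which it is deduced, and two of those also need adjustment. We prove the corrected statement. Section 7 gives the exact difference.

## 2. Statement

### The forms

Let $B/\mathbb Q$ be a definite quaternion algebra with discriminant $d_B$, reduced norm $n$ and maximal order $\mathfrak O$. Put $\langle x,y\rangle=\operatorname{tr}(\bar xy)$, $\operatorname{Im}x=(x-\bar x)/2$ and $B^-=\operatorname{Im}B$. For $p\mid d_B$, let $\mathfrak P_p=\varpi_{B,p}\mathfrak O_p$ be the maximal ideal.

Fix $D\mid d_B$ and an even $\kappa>4$. Let $\sigma=\operatorname{Sym}^\kappa$, a polynomial map from $B_\infty\otimes\mathbb C=M_2(\mathbb C)$ to $\operatorname{End}V$. Give $V$ an inner product invariant under the norm-one group $B_\infty^1$.

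Let $f$ be a primitive form of weight $\kappa$ on $\Gamma_0(D)$, viewed also as a function on $PGL_2(\mathbb A)$. Let
$$f':B^\times\mathbb A^\times\backslash B_{\mathbb A}^\times/\widehat{\mathfrak O}^\times\to V,\qquad f'(bu)=\sigma(u)^{-1}f'(b)\quad(u\in B^1_\infty),$$
be a nonzero Hecke eigenform. For $p\mid d_B$, the element $\varpi_{B,p}$ acts on $f'$ by a sign $\epsilon_p$. For $p\mid D$, assume that $\left(\begin{smallmatrix}0&1\\-p&0\end{smallmatrix}\right)$ acts on $f$ by the same sign.

Let $\tau,\tau'$ be the cuspidal representations of $GL_2(\mathbb A)$ attached to $f,f'$. Their weights are $\kappa,\kappa+2$. All $L$-functions include their gamma factors.

### The torus and the character

Put $\mathfrak a_p=\mathfrak P_p$ if $p\mid d_B/D$, and $\mathfrak a_p=\mathfrak O_p$ otherwise. Let $\xi\in B^-$ be *primitive*, that is, a primitive vector of the dual lattice of $\mathfrak a_p\cap B_p^-$ for every $p$.

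Let $E=\mathbb Q(\xi)$ have discriminant $d$, class number $\mathbf h$, quadratic character $\eta$, and $\mathbf w$ roots of unity. Put $e_p=1,-1,0$ according as $p$ is split, inert or ramified. Define $r>0$ by $4\xi^2=r^2d$, and put $\mu_p=\operatorname{ord}_pr$. Set $a=rd$ for odd $d$ and $a=rd/2$ for even $d$, and put $\theta=(\xi-a/2)/r$. Then $\mathcal O_E=\mathbb Z[\theta]$, and $\theta$ is a prime element at each ramified prime. Embed $E$ in $M_2(\mathbb Q)$ by
$$\iota(\theta)=\begin{pmatrix}0&-r\,n(\theta)\\ r^{-1}&\operatorname{tr}\theta\end{pmatrix}.$$
For $p\nmid d_B$, as in [MN], identify $\mathfrak O_p$ with $M_2(\mathbb Z_p)$ so that $E\subset B_p$ becomes $\iota$. Put $y_0=\sqrt{n(\xi)}$, and define $\delta:E_\infty\simeq\mathbb C$ by $\delta(\xi)=iy_0$.

At a given prime write $O_j=\mathbb Z_p+p^j\mathcal O_{E_p}$. Let $\chi$ be a character of $E^\times\mathbb A^\times\backslash\mathbb A_E^\times$ with $\chi_\infty=(\delta/|\delta|)^{-\kappa}$. Let $c_p$ be the least $c\ge0$ for which $\chi_p$ is trivial on $O_c^\times$. As in [MN], assume $c_p=0$ for $p\mid d_B$. Put
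$$A=\prod_pp^{c_p},\qquad m_p=[O_0^\times:O_{c_p}^\times],\qquad m=\prod_pm_p=A\prod_{p\mid A}(1-e_p/p).$$

Define $\gamma_p$ for $p\nmid D$, and $\gamma'_p$ for $p\nmid d_B$, to be $\operatorname{diag}(1,p^{c_p-\mu_p})$. Put
$$\gamma_\infty=\begin{pmatrix}1&a/2\\0&1\end{pmatrix}\operatorname{diag}(y_0^{1/2},y_0^{-1/2}).$$
All other components of $\gamma\in GL_2(\mathbb A)$ and $\gamma'\in B_{\mathbb A}^\times$ are $1$.

### Measures

The groups $GL_2(\mathbb Z_p)$, $\mathfrak O_p^\times$, $O_0^\times$, $B^1_\infty$, $E^1_\infty$ and $SO(2)$ have volume $1$. The group $SL_2(\mathbb R)=GL_2^+(\mathbb R)/\mathbb R_+$ has measure $y^{-2}dx\,dy\,dk$. Thus $[E]=\mathbb R_+E^\times\backslash\mathbb A_E^\times$ has volume $\mathbf h/\mathbf w$. Put
$$\langle f,f\rangle=\frac12\int_{\Gamma_0(D)\backslash\mathfrak H}|f(z)|^2y^{\kappa-2}dx\,dy,\qquad \langle f',f'\rangle=\int_{B^\times\mathbb A^\times\backslash B^\times_{\mathbb A}}\|f'\|^2,$$
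where $B^1_\infty/\{\pm1\}$ has volume $1/2$. These are the normalizations of [MN, Proposition 2.5 and §2.4].

### The lift

Let $G=GSp(1,1)$ be the similitude group of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ over $B$, with multiplier $\nu$. Let $\psi$ be the standard character of $\mathbb A/\mathbb Q$.

The Weil representation $R$ of $G\times GL_2\times B^\times$ acts on functions $\Phi(X,t)$ of a column $X=(x_1,x_2)\in B_v^2$ and $t\in\mathbb Q_v^\times$. With self-dual additive measures, it is given by
$$\begin{aligned}
R(g)\Phi&=|\nu(g)|^{-3/2}\Phi(g^{-1}X,\nu(g)t),\\
R(h')\Phi&=|n(h')|^{3/2}\Phi(Xh',t/n(h')),\\
R\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)\Phi&=\psi(bt\langle x_1,x_2\rangle)\Phi(X,t),\\
R\left(\begin{smallmatrix}b&0\\0&b'\end{smallmatrix}\right)\Phi&=|b|^{7/2}|b'|^{-1/2}\Phi(bX,t/bb'),\\
R\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\Phi&=|t|^4\int\psi(t\langle y_1,x_2\rangle+t\langle y_2,x_1\rangle)\Phi(Y,t)\,dY.
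\end{aligned}$$
Take $\Phi_p$ to be the indicator function of $(\mathfrak O_p\oplus\mathfrak a_p^{-1})\times\mathbb Z_p^\times$, and
$$\Phi_\infty=1_{t>0}\,t^{(\kappa+3)/2}\sigma(x_1+x_2)e^{-2\pi t(n(x_1)+n(x_2))}.$$
The Arakawa lift [MN0] is
$$F(g)=\int\overline{f(h)}\sum_{(X,t)\in B^2\times\mathbb Q^\times}R(g,h,h')\Phi(X,t)\,f'(h')\,dh\,dh',$$
integrated over $\mathbb R_+^2(GL_2(\mathbb Q)\times B^\times)\backslash(GL_2(\mathbb A)\times B_{\mathbb A}^\times)$. With $u(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $dx$ of total mass $1$, put
$$F_\xi(g)=\int_{B^-\backslash B^-_{\mathbb A}}F(u(x)g)\psi(-\operatorname{tr}\xi x)\,dx,\qquad F_\xi^\chi(g)=\frac{\mathbf w}{\mathbf h}\int_{[E]}F_\xi(sg)\chi(s)^{-1}ds.$$
The evaluation point of [MN] is $g_0=\operatorname{diag}(n(\gamma')\gamma',\gamma')$. The definition of $L(F,\chi^{-1},s)$ is recalled in Section 6.

Write $\omega(N)$ for the number of primes dividing $N$, and $\tau_E,\tau'_E$ for the base changes to $E$. The local conditions in [MN, Theorem 2.8] amount to:

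$(*)$ Every $p\mid D$ ramifies in $E$, and $\chi_p(\theta)=\epsilon_p$ for every $p\mid\gcd(d,d_B)$.

**Theorem.** *We have*
$$\frac{\|F_\xi^\chi(g_0)\|^2}{\langle f,f\rangle\langle f',f'\rangle}=C\,L(\tau_E,\chi^{-1},\tfrac12)L(\tau'_E,\chi^{-1},\tfrac12)=C\,L(F,\chi^{-1},\tfrac12).$$
*Here $C=0$ if $(*)$ fails, and otherwise*
$$C=\frac{2^{2\kappa-7+\omega(D)+\omega(\gcd(d,d_B))}\,\mathbf w^2\,|d|\,y_0^{\kappa-2}e^{-8\pi y_0}\prod_{p\nmid d_B}p^{4\mu_p}}{\mathbf h^2A^2m^2D\,d_B^3\,L(\tau,\mathrm{Ad},1)L(\tau',\mathrm{Ad},1)\prod_{p\mid D}(p+1)^2}.$$

## 3. Four elementary facts

**(a)** *Every lattice $M\subset E_p$ has the form $sO_j$.* Choose $s\in M$ generating $MO_0$. This is possible because the nongenerators lie in at most two proper subgroups of $M$. Then $\mathbb Z_p\subset s^{-1}M\subset O_0$, so $s^{-1}M=O_j$ for some $j$. With $\operatorname{vol}O_0=1$, we have $\operatorname{vol}(sO_j)=|n(s)|p^{-j}$.

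**(b)** The matrix $\iota(s)$ is multiplication by $s$ in the basis $(1,r\theta)$. Use this basis to identify $\mathbb Q_p^2$ with $E_p$. Then $\operatorname{diag}(1,p^{c-\mu_p})\mathbb Z_p^2=O_c$.

**(c)** *If $p\mid d_B/D$, or if $p\mid D$ ramifies, then $\mu_p=-1$.* The dual of $\mathfrak a_p\cap B_p^-$ is the projection $\operatorname{Im}\mathfrak a_p^*$ of the dual of $\mathfrak a_p$. So primitivity says that $\operatorname{Im}(\mathfrak a_p^*\cap E_p)=\mathbb Z_p\xi$. In the two cases, $\mathfrak a_p^*\cap E_p$ is $p^{-1}O_0$ and $\mathbb Z_p+\mathbb Z_p\theta/p$ respectively. Now use $\operatorname{Im}\theta=\xi/r$.

In particular, let $p\mid D$ ramify, and let $K_0(p)\subset GL_2(\mathbb Z_p)$ be the usual level subgroup. Then $\iota(O_0^\times)\subset K_0(p)$ and $\iota(\theta)\in\left(\begin{smallmatrix}0&1\\-p&0\end{smallmatrix}\right)K_0(p)$.

**(d)** Define the toric periods
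$$P(h)=\int_{[E]}f(\iota(s)h)\chi(s)^{-1}ds,\qquad P'(h')=\int_{[E]}f'(sh')\chi(s)^{-1}ds.$$
Both transform on the left by $\chi$. If $h'_\infty=1$, then
$$\sigma(s)P'(h')=\delta(s)^\kappa P'(h')\qquad(s\in E_\infty\otimes\mathbb C),\tag{1}$$
where $\delta$ is extended $\mathbb C$-linearly. For $s\in E_\infty^1$ this is the transformation law. It extends because both sides are homogeneous polynomials of degree $\kappa$.

## 4. The toric periods

**Proposition 1.** *Under $(*)$,*
$$\frac{|P(\gamma)|^2}{\langle f,f\rangle}=\frac{2^{\omega(D)}\sqrt{|d|}\,A}{8Dm^2}\,\frac{L(\tau_E,\chi^{-1},\frac12)}{L(\tau,\mathrm{Ad},1)},$$
$$\frac{\|P'(\gamma')\|^2}{\langle f',f'\rangle}=\frac{2^{\omega(\gcd(d,d_B))}\sqrt{|d|}\,A}{4d_Bm^2}\,\frac{L(\tau'_E,\chi^{-1},\frac12)}{L(\tau',\mathrm{Ad},1)}.$$

*Proof.* Let $\rho$ be $\tau$ or $\tau'$. Let $\varphi=\otimes\varphi_v\ne0$ lie in the corresponding representation of $GL_2(\mathbb A)$ or $B_{\mathbb A}^\times$. Let $T$ be the torus $E^\times/\mathbb Q^\times$, and put
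$$I_v=\int_{T_v}\frac{(t\varphi_v,\varphi_v)}{(\varphi_v,\varphi_v)}\chi_v(t)^{-1}dt_v,\qquad \alpha_v=\frac{L_v(\eta,1)L_v(\rho,\mathrm{Ad},1)}{\zeta_v(2)L_v(\rho_E,\chi^{-1},\frac12)}I_v.$$
These integrals converge absolutely. Waldspurger's formula [W, Proposition 7] states that
$$\frac{\big|\int_{T(\mathbb Q)\backslash T(\mathbb A)}\varphi\chi^{-1}dt\big|^2}{\int|\varphi|^2dg}=\frac{\zeta(2)L(\rho_E,\chi^{-1},\frac12)}{2L(\rho,\mathrm{Ad},1)}\prod_v\alpha_v.$$
Here $dt=\prod dt_v$ has mass $2L(\eta,1)$, the measure $dg$ has mass $2$ on the automorphic quotient modulo the center, and the completed value $\zeta(2)$ is $\pi/6$.

We instead give $T_\infty$ and each $O_0^\times/\mathbb Z_p^\times$ volume $1$. The mass of $dt$ becomes $2\mathbf h/\mathbf w=\sqrt{|d|}L(\eta,1)$, twice that of $[E]$. Rescaling gives
$$\Big|\int_{[E]}\varphi\chi^{-1}ds\Big|^2=\frac{\pi\sqrt{|d|}}{48}\,\operatorname{mean}(|\varphi|^2)\,\frac{L(\rho_E,\chi^{-1},\frac12)}{L(\rho,\mathrm{Ad},1)}\prod_v\alpha_v.\tag{2}$$

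Apply this to $\varphi(h)=f(h\gamma)$ and to $\varphi(h')=(f'(h'\gamma'),v_0)$. Here $v_0$ is a unit vector spanning the $\delta^\kappa$-eigenline of $V$. By (1), the left sides are $|P(\gamma)|^2$ and $\|P'(\gamma')\|^2$. The means are respectively
$$\frac{6\langle f,f\rangle}{\pi\prod_{p\mid D}(p+1)},\qquad\frac{24\langle f',f'\rangle}{(\kappa+1)\prod_{p\mid d_B}(p-1)}.\tag{3}$$
The first follows from the area of $\Gamma_0(D)\backslash\mathfrak H$. The second follows from Eichler's mass formula and Schur orthogonality. It remains to find the $\alpha_v$.

**Primes where $\rho$ is unramified.** We claim that $\alpha_p=p^c/m_p^2$, where $c=c_p$.

Let $\phi_j$ be the spherical matrix coefficient at $\operatorname{diag}(p^j,1)$, with $\phi_0=1$, and put $x=\phi_1$. The Hecke eigenvalue is $\lambda=(p+1)x$, and $p\phi_{j+1}+\phi_{j-1}=\lambda\phi_j$ for $j\ge1$. Hence
$$\frac{\zeta_p(2)}{L_p(\rho,\mathrm{Ad},1)}=(1+p^{-1})(1-x^2)=1-\phi_2.\tag{4}$$
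For $t\in T_p$, choose a representative in $O_j\setminus pO_j$, and let $\ell_j(t)$ be the valuation of its norm. By (b) and elementary divisors, the matrix coefficient in $I_p$ is $\phi_{\ell_c(t)}$.

Suppose $c>0$, and represent $t$ in $O_{c-1}\setminus pO_{c-1}$. If $t\notin O_c$, then $pt\in O_c\setminus pO_c$, so $\ell_c(t)=\ell_{c-1}(t)+2$. If $t\in O_c=\mathbb Z_p+pO_{c-1}$, then $t\in O_c^\times$, and $\ell_c(t)=\ell_{c-1}(t)=0$. Therefore
$$\phi_{\ell_c(t)}=\phi_{\ell_{c-1}(t)+2}+(1-\phi_2)\,1_{O_c^\times/\mathbb Z_p^\times}(t).\tag{5}$$
The first term is invariant under $O_{c-1}^\times$, on which $\chi_p$ is nontrivial. It contributes zero, so $I_p=(1-\phi_2)/m_p$. The local factor of $L(\rho_E,\chi^{-1},s)$ is $1$, and (4) gives $\alpha_p=L_p(\eta,1)/m_p=p^c/m_p^2$.

Suppose $c=0$. Put $q(z)=1-\lambda z/p+z^2/p$. The recurrence gives $\sum_{j\ge0}\phi_jz^j=(1-xz/p)/q(z)$. Taking $z$ to be the value of $\chi_p$ at a prime element, we obtain:

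| $p$ | $I_p$ | $L_p(\rho_E,\chi^{-1},\frac12)^{-1}$ |
|---|---|---|
| inert | $1$ | $q(1)q(-1)$ |
| ramified ($z=\pm1$) | $1+zx$ | $q(z)$ |
| split | $\sum_{j\in\mathbb Z}\phi_{\lvert j\rvert}z^j=\dfrac{(1-p^{-2})(1-x^2)}{q(z)q(z^{-1})}$ | $q(z)q(z^{-1})$ |

Since $q(\pm1)=(1+p^{-1})(1\mp x)$, the product of the two entries in each row is $(1-e_p/p)(1-\phi_2)$. Thus $\alpha_p=1$, as claimed.

**The other places.** Here $\varphi_v$ is a $\chi_v$-eigenvector. At finite places this follows from $(*)$ and (c). At infinity it follows from the choices of $\gamma_\infty$ and $v_0$. So $I_v=\operatorname{vol}T_v$.

At the primes in question, $\tau_p$ and $\tau'_p$ are Steinberg representations twisted by the unramified characters sending $p$ to $-\epsilon_p$ and $\epsilon_p$. With $\Gamma_{\mathbb C}(s)=2(2\pi)^{-s}\Gamma(s)$, the standard local factors give:

| $\rho$ and place | $I_v$ | $L_v(\eta,1)L_v(\rho,\mathrm{Ad},1)/\zeta_v(2)$ | $L_v(\rho_E,\chi^{-1},\frac12)$ | $\alpha_v$ |
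|---|---|---|---|---|
| $\tau$, $p\mid D$ | $2$ | $1$ | $(1+p^{-1})^{-1}$ | $2(1+p^{-1})$ |
| $\tau'$, ramified $p\mid d_B$ | $2$ | $1$ | $(1-p^{-1})^{-1}$ | $2(1-p^{-1})$ |
| $\tau'$, inert $p\mid d_B$ | $1$ | $(1+p^{-1})^{-1}$ | $(1-p^{-2})^{-1}$ | $1-p^{-1}$ |
| $\tau$, $\infty$ | $1$ | $\Gamma_{\mathbb C}(\kappa)/\pi$ | $\Gamma_{\mathbb C}(\kappa)/\pi$ | $1$ |
| $\tau'$, $\infty$ | $1$ | $\Gamma_{\mathbb C}(\kappa+2)/\pi$ | $\Gamma_{\mathbb C}(\kappa+1)/\pi$ | $(\kappa+1)/(2\pi)$ |

Substitute these values and (3) into (2). ∎

## 5. The Fourier coefficient

**Proposition 2.** *If some $p\mid D$ is inert, then $F_\xi^\chi(g_0)=0$. Otherwise*
$$F_\xi^\chi(g_0)=\pm\frac{\mathbf w}{\mathbf h}\cdot\frac{2^{\kappa-1}y_0^{\kappa/2-1}e^{-4\pi y_0}\,m\prod_{p\nmid d_B}p^{2\mu_p}}{A^2\,d_B\prod_{p\mid D}(p+1)}\;\overline{P(\gamma)}P'(\gamma').$$

*Proof.* **Unfolding.** Put
$$\widehat\Phi(X,t)=|t|^2\int\psi(-t\langle y,x_1\rangle)\Phi((y,x_2),t)\,dy.$$
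By Poisson summation, this transform preserves the theta sum. Write $\bar h$ for the adjugate of $h$. Substitution in the formulas for $R$, with Fourier inversion for the last one, gives the transformed action:
$$\begin{aligned}
(h,h')&:\quad |\det h\;n(h')|^{3/2}\,\widehat\Phi\big(\bar hXh',\,t/(\det h\;n(h'))\big),\\
u(x)&:\quad\psi(t\operatorname{tr}(xx_1\bar x_2))\,\widehat\Phi(X,t),\\
\operatorname{diag}(\nu\bar\beta^{-1},\beta)&:\quad|\nu|^{1/2}|n(\beta)|^{-2}\,\widehat\Phi(\beta^{-1}X,\nu t).
\end{aligned}\tag{6}$$

Thus $F_\xi$ retains exactly the terms with $t\operatorname{Im}(x_1\bar x_2)=\xi$. These form one orbit of $GL_2(\mathbb Q)\times B^\times$. Indeed, use $h'$ to make $x_2=1$. Then $x_1\in\mathbb Q+t^{-1}\xi$, and an upper triangular $h$ moves $(X,t)$ to $(X_0,1)$, where
$$X_0=(\xi+a/2,\,1)=(-r\bar\theta,\,1).$$
Since $\iota(s)X_0=X_0s$, the stabilizer is $S=\{(\iota(s),\bar s^{-1}):s\in E^\times\}$.

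Let $W(h,h')=\prod_v W_v$ be the transform of $R(g_0,h,h')\Phi$, evaluated at $(X_0,1)$. By (6), replacing $g_0$ by $sg_0$ replaces $h'$ by $s^{-1}h'$. The integral over $s$ therefore turns $f'$ into $P'$. Integration along $S$ then turns $\bar f$ into $\bar P$, giving
$$F_\xi^\chi(g_0)=\frac{\mathbf w}{\mathbf h}\int_{\mathbb R_+^2S(\mathbb A)\backslash(GL_2(\mathbb A)\times B^\times_{\mathbb A})}\overline{P(h)}\,W(h,h')P'(h')\,dh\,dh'.\tag{7}$$
These steps converge absolutely: the theta sum of absolute values has moderate growth, $f$ decays rapidly, and the other automorphic quotients are compact.

We integrate one place at a time, fixing the other variables. Each integration will set $(h_v,h'_v)=(\gamma_v,\gamma'_v)$ and multiply by a number $J_v$.

At a finite prime, $\widehat\Phi_p$ is $\operatorname{vol}(\mathfrak O_p)$ times the indicator function of $(\mathfrak O_p^*\oplus\mathfrak a_p^{-1})\times\mathbb Z_p^\times$. For $p\nmid d_B$, the lattice $\mathfrak O_p$ is self-dual and has volume $1$. For $p\mid d_B$, its dual is $\mathfrak P_p^{-1}$ and its volume is $p^{-1}$.

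Let $M(h)\subset E_p$ be the lattice spanned by the entries of $\bar hX_0$. This identifies $GL_2(\mathbb Q_p)/GL_2(\mathbb Z_p)$ with the set of lattices, and
$$M(\iota(s)h)=\bar sM(h),\qquad\operatorname{vol}M(h)=p^{-\mu_p}|\det h|,\qquad M(\gamma_p)=O_{c_p}\quad(p\nmid D).$$

**Primes $p\nmid d_B$.** Put $c=c_p$, $M=M(h)$ and $N=h'\mathbb Z_p^2\subset E_p$. By (6) and (b), $W_p$ equals $p^{2(\mu_p-c)}$ when
$$MN\subset O_c,\qquad\operatorname{vol}M\cdot\operatorname{vol}N=p^{-2c},$$
and is zero otherwise.

Write $M=sO_j$ and $N=s'O_k$. If $j<c$, then $\chi_p$ is nontrivial on the stabilizer $O_j^\times$ of $M$, so $P(h)=0$. Likewise $P'(h')=0$ if $k<c$. So assume $j,k\ge c$. Since $ss'\in O_c$, we have
$$p^{-2c}=|n(ss')|\,p^{-j-k}\le p^{-2c}.$$
Equality forces $j=k=c$ and $ss'\in O_c^\times$. Hence only the $S_p$-orbit of $(O_c,O_c)$ contributes. The integrand is constant on this orbit, and its stabilizer $O_c^\times$ has volume $1/m_p$. Thus
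$$J_p=p^{2(\mu_p-c)}m_p.$$
For almost all $p$ this orbit is the whole support and $J_p=1$, so only finitely many integrations are needed.

**Primes $p\mid d_B/D$.** The support conditions are $M(h)h'\subset\mathfrak P_p^{-1}$ and $|\det h\;n(h')|=1$. Write $M(h)=sO_j$. By (c),
$$p=|n(sh')|\,p^{-j}\le p.$$
Hence $j=0$ and $sh'\in\varpi_{B,p}^{-1}\mathfrak O_p^\times$. Again there is one orbit, represented by $(\gamma_p,\varpi_{B,p}^{-1})$, with stabilizer $O_0^\times$. Thus $J_p=\epsilon_p/p$.

**Primes $p\mid D$.** With $(x_1,x_2)=\bar hX_0$, the support conditions are
$$x_1h'\in\mathfrak P_p^{-1},\qquad x_2h'\in\mathfrak O_p,\qquad|\det h\;n(h')|=1.$$

If $p$ ramifies, use $S_p$ to make $h'$ a unit. By (c), the conditions become $x_1\in\mathbb Z_pr\bar\theta+\mathbb Z_p$, $x_2\in p\mathbb Z_pr\bar\theta+\mathbb Z_p$ and $|\det h|=1$. They say that $h\in K_0(p)$. This group has volume $1/(p+1)$ and the stabilizer is $O_0^\times$, so $J_p=1/(p(p+1))$.

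If $p$ is inert, the first two conditions read $x_1\in p^jO_0$ and $x_2\in p^kO_0$. Here $j-k$ depends only on the parity of $\operatorname{ord}_pn(h')$, which $S_p$ preserves. For each parity, $W_p$ is therefore right invariant in $h$ under a conjugate of $GL_2(\mathbb Z_p)$. Since $f$ is new at $p$, its average over that group is zero. Thus $J_p=0$.

**The real place.** The entries of $\sigma$ are harmonic, being combinations of powers of isotropic linear forms. Completing the square in the Gaussian gives
$$\widehat\Phi_\infty=1_{t>0}\,t^{(\kappa+3)/2}\sigma(x_2-ix_1)e^{-2\pi t(n(x_1)+n(x_2))}.$$
We may take $h\in SL_2(\mathbb R)$ and $h'\in B^1_\infty$. The factor $\sigma(h')$ in $W_\infty$ cancels the factor $\sigma(h')^{-1}$ in $P'$, so we may set $h'=1$.

Put $z_0=a/2+iy_0$, $z=h\cdot i$ and $(u_1,u_2)=h^{-1}(z_0,1)$, with vectors read as columns. By (1), the integrand is $P'$ times
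$$\overline{P(h)}\,(u_2-iu_1)^\kappa\,e^{-2\pi(|u_1|^2+|u_2|^2)}.$$
Let $j(h,i)$ be the usual automorphy factor, and let $\ell$ be the hyperbolic distance from $z$ to $z_0$. Then
$$u_2-iu_1=i\,\overline{j(h,i)}\,(\bar z-z_0),\qquad|u_1|^2+|u_2|^2=2y_0\cosh\ell.$$
The function $j(h,i)^\kappa P(h)$ is holomorphic in $z$, so $\overline{P(h)}(u_2-iu_1)^\kappa$ is antiholomorphic. Its mean on each hyperbolic circle about $z_0$ is its value at $z_0$, namely $(2\sqrt{y_0})^\kappa\overline{P(\gamma_\infty)}$. Therefore
$$J_\infty=(2\sqrt{y_0})^\kappa\int_0^\infty e^{-4\pi y_0\cosh\ell}\,2\pi\sinh\ell\,d\ell=2^{\kappa-1}y_0^{\kappa/2-1}e^{-4\pi y_0}.$$
Multiplying the $J_v$ in (7) proves the proposition. ∎

## 6. Proof of the theorem

If $(*)$ holds, square Proposition 2 and insert Proposition 1. This gives the first equality with the stated $C$.

If some $p\mid D$ is inert, the coefficient vanishes by Proposition 2. For $p\mid\gcd(d,d_B)$, translation by $\theta\in E_p^\times$ gives $\chi_p(\theta)P'(\gamma')=\epsilon_pP'(\gamma')$. So the coefficient also vanishes if these signs differ. No prime dividing $d_B$ splits in $E$, so this covers every failure of $(*)$.

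For the second equality, recall the definition in [MN, §2.6]. In terms of the eigenvalues $\Lambda^j$ of the Hecke operators $\mathcal T_p^j$ of [MN0], put
$$Q_p(t)=\begin{cases}
1-p^{-3/2}\Lambda^1(t+t^3)+p^{-2}(\Lambda^2+p^2+1)t^2+t^4&p\nmid d_B,\\
\big(1-p^{-3/2}(\Lambda^1-(p-1)\Lambda^0)t+t^2\big)(1-p^{-1/2}\Lambda^0t)&p\mid d_B/D,\\
(1+p^{-1/2}\Lambda^0t)(1-p^{-1/2}\Lambda^0t)&p\mid D.
\end{cases}$$
The factor of $L(F,\chi^{-1},s)$ at $p\mid A$ is $1$. At other primes it is $Q_p(b_1p^{-s})^{-1}Q_p(b_2p^{-s})^{-1}$, where $L_p(\chi^{-1},s)^{-1}=(1-b_1p^{-s})(1-b_2p^{-s})$. At infinity it is
$$\Gamma_{\mathbb C}(s+\kappa-\tfrac12)\,\Gamma_{\mathbb C}(s+\kappa+\tfrac12)\,\Gamma_{\mathbb C}(s+\tfrac12)^2.$$

Let $\lambda,\lambda'$ be the Hecke eigenvalues of $f,f'$, normalized as in Section 4. The commutation relations [MN0, Theorem 5.1] give:

* $\Lambda^1=p(\lambda+\lambda')$ and $\Lambda^2=p\lambda\lambda'+p^2-1$ for $p\nmid d_B$;
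* $\Lambda^0=\epsilon_p$ for $p\mid d_B$;
* $\Lambda^1=p\lambda+(p-1)\epsilon_p$ for $p\mid d_B/D$.

If $F=0$, we use these values to define its $L$-function. For $p\nmid d_B$, substitution gives
$$Q_p(t)=(1-p^{-1/2}\lambda t+t^2)(1-p^{-1/2}\lambda't+t^2).$$
In all three cases, $Q_p$ is thus the product of the Euler polynomials of $\tau_p$ and $\tau'_p$. Applied to each of these polynomials, the recipe above gives the standard local factor of the twisted base change. The gamma factors also agree. Hence
$$L(F,\chi^{-1},s)=L(\tau_E,\chi^{-1},s)L(\tau'_E,\chi^{-1},s).\qquad∎$$

## 7. Comparison with the printed constant

This section is not used in the proof. The comparison is with the arXiv text of [MN]. That text does not reproduce the kernel, the measure $dh\,dh'$ or the Hecke eigenvalues. I have recalled the kernel and eigenvalues from [MN0] without collating them with its journal text, and have fixed the measure explicitly in Section 2. A different Haar measure rescales $F$ by a constant.

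The formula in [MN] contains a ratio $(f'_{\infty,\kappa},f'_{\infty,\kappa})/(f'_\infty,f'_\infty)$, the share of the norm of $f'$ carried by one weight line. For the vector-valued form $f'$ this is $1/(\kappa+1)$, by Schur orthogonality. With this reading, under $(*)$,
$$\frac{C_{\text{printed}}}{C}=\prod_{p\mid A}(1-e_p/p)^4\;\cdot\;2\sqrt{|d|/D}\;\cdot\;d_B^2\,n(\xi).$$
The three factors have separate sources.

1. Propositions 2.6 and 2.7 of [MN] each contain $\prod_{p\mid A}L_p(\eta,1)^2$. Both products are omitted in their Theorem 2.8.

2. Their Propositions 2.4 and 2.6 exceed our first formula in Proposition 1 by the factor $2\sqrt{|d|/D}$. Our second formula agrees with their Proposition 2.7.

   For a numerical check, take $f=\Delta$, $E=\mathbb Q(i)$ and $A=1$. Our formula gives $(4\pi)^{13}\Delta(i)^2/(16\cdot11!)\approx0.9725$ for the finite part of the central value. Their Proposition 2.4 gives one quarter of this. The first nonzero terms of the approximate functional equation are $0.845+0.142-0.031+0.020-0.002-0.002\approx0.97$.

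3. Their Theorem 1.3 exceeds Proposition 2 by $d_B\sqrt{n(\xi)}$. The factor $d_B$ reflects the self-dual volumes of the $\mathfrak O_p$, and could be absorbed into $dh\,dh'$. The factor $\sqrt{n(\xi)}$ cannot. By (6), the real integral at $\operatorname{diag}(y^{1/2},y^{-1/2})$ is $y^2$ times a function of $y\sqrt{n(\xi)}$. So their power $y^{\kappa/2+1}$ must be accompanied by $n(\xi)^{\kappa/4-1/2}$.

All three factors are positive. The vanishing conditions, and the deduction of positive central values from nonzero periods in [MN, §2.7], are unchanged.
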